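\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\lows}{\underline{s}}
\newcommand{\ups}{\overline{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Secant varieties of $\P^m\times\P^n$ embedded by $\cO(1,2)$]
{A short proof of the Abo--Brambilla bounds for secant varieties of
$\P^m\times\P^n$ embedded by $\cO(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{m,n}$ denote the image of $\P^m\times\P^n$ under $\cO(1,2)$.
Abo and Brambilla showed that its $s^{\mathrm{th}}$ secant variety is
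non-defective whenever $s$ lies outside an explicit interval
$\lows(m,n)<s<\ups(m,n)$. We derive both bounds from one inequality, which we
prove by factoring quadrics and inverting a Vandermonde matrix. The argument
needs no induction on $m$ and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X\subset\P^N$ be an irreducible complex projective variety. Its
$s^{\mathrm{th}}$ {\it secant variety} $\sigma_s(X)$ is the smallest closed
set containing every linear space spanned by $s$ points of $X$. The dimension
of $\sigma_s(X)$ cannot exceed $\min\{N,\,s(\dim X+1)-1\}$. This number is
called the {\it expected dimension}, and $\sigma_s(X)$ is {\it defective} when
it is not attained.

For Veronese varieties, the defective cases were determined by Alexander and
Hirschowitz~\cite{AH}. For Segre-Veronese varieties, much is known in high
degrees: see \cite{GO,ABGO} when all the degrees are at least three, and
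\cite{BCC} for bidegree $(1,d)$ with $d\geq 3$. Bidegree $(1,2)$ calls for a
separate treatment, because specializing points to a divisor leads to the
bidegrees $(1,1)$ and $(0,2)$, where defectivity is the rule.

Throughout the paper $m\geq1$ and $n\geq 0$, and $X_{m,n}$ is $\P^m\times\P^n$
embedded by $\cO(1,2)$. Put
\[
q(m,n)=\left\lfloor\frac{(m+1)\binom{n+2}{2}}{m+n+1}\right\rfloor,
\qquad
r(m,n)=
\begin{cases}
m^3-2m & \text{for $m$ even, $n$ odd;}\\
\frac{(m-2)(m+1)^2}{2} & \text{otherwise.}
\end{cases}
\]
We give a new proof of the main theorem of Abo and Brambilla, with their
explicit range of $n$ \cite[Theorem 1.1 and Corollary 3.14]{AB}.

\begin{theorem}\label{th:main}
If $n>r(m,n)$, then $\sigma_s(X_{m,n})$ has the expected dimension for every
$s\leq q(m,n)$.
\end{theorem}

As in \cite{AB}, this is a numerical consequence of a bound valid for all
$n\geq m-2$ \cite[Theorem 3.13]{AB}.

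\begin{theorem}\label{th:sub}
If $n\geq m-2$, then $\sigma_s(X_{m,n})$ has the expected dimension for every
\[
s\leq\lows(m,n):=\left\lfloor\frac{(m+1)(n-m+2)}{2}\right\rfloor .
\]
\end{theorem}

The same argument yields the opposite bound \cite[Theorem 1.3]{AB}.

\begin{theorem}\label{th:super}
The variety $\sigma_s(X_{m,n})$ fills its ambient space for every
\[
s\geq\ups(m,n):=
\begin{cases}
(m+1)\lfloor n/2\rfloor+1 & \text{for $n$ even;}\\
(m+1)\lfloor n/2\rfloor+3 & \text{for $n$ odd.}
\end{cases}
\]
\end{theorem}

Our starting point is taken from \cite{AB}, which adapts the treatment of
cubics by Brambilla and Ottaviani~\cite{BO}. One places all but $m+1$ of the
points on a subvariety $L=\P^m\times\P^{n-2}$ and passes from $n-2$ to $n$.
The difficulty is to control the forms that vanish on $L$. In \cite{AB} this is
the content of two auxiliary statements, $\underline{R}(m,n)$ and
$\overline{R}(m,n)$. They are proved by a second induction on $n$, which rests
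on a third statement $Q(m,n)$, proved in turn by induction on $m$. Several of
the initial cases are verified with {\tt Macaulay2}.

Later work has enlarged the known range. Abo~\cite{Abo} settled the cases $m=n$
and $m=n+1$. Dole\v{z}\'alek and Ken~\cite{DK} iterated the specialization
further and showed, with computer assistance, that $\sigma_{\lows+1}(X_{m,n})$
fills the ambient space for $m\geq3$ and $n\gg m^3$; for $s\leq\lows$ they rely
on \cite{AB}. We do not reprove these extensions.

What is new here is that the forms vanishing on $L$ are described directly. Write
such a form as $\sum x_iQ_i(y)$. The $m+1$ singular points outside $L$ force
each quadric $Q_i$ to factor, with one factor known. If the points are chosen
using roots of unity, then the conditions imposed by the points on $L$ separate
into conditions on individual linear forms, and these can simply be counted.
Two ingredients have precedents. Points lying over the coordinate points of
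$\P^m$ are used in \cite[Proposition 3.4]{AB}, and it is a familiar device that
double points can force linear spaces into a base locus (see for
example~\cite{BCC}).

The count is made in Section~\ref{sec:restriction}. We deduce
Theorems~\ref{th:sub} and~\ref{th:main} in Section~\ref{sec:sub}, and
Theorem~\ref{th:super} in Section~\ref{sec:super}. The only outside result used
in these sections is Terracini's lemma. In Section~\ref{sec:small} we recover
the classification for $m\leq2$.

\section{Restriction Theorem}
\label{sec:restriction}

Fix $m\geq1$. Let $V=\C^{m+1}$ have coordinates $x_0,\dots,x_m$ and standard
basis $e_0,\dots,e_m$. Let $W=\C^{n+1}$ have coordinates $y_0,\dots,y_n$ and
standard basis $f_0,\dots,f_n$. By a {\it form} on $V\times W$ we mean a
polynomial
\[
F=\sum_{i=0}^m x_iQ_i(y),
\]
where the $Q_i$ are quadratic forms on $W$. It is {\it singular} at
$p\in V\times W$ if all its first partial derivatives vanish at $p$. By Euler's
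relation $2\sum x_i\,\partial F/\partial x_i=\sum y_k\,\partial F/\partial y_k$,
this amounts to at most $m+n+1$ linear conditions on $F$.

\begin{definition}
Let $h(n,s)$ be the minimum, over all $p_1,\dots,p_s\in V\times W$, of the
dimension of the vector space of forms singular at $p_1,\dots,p_s$. Let
\[
e(n,s)=(m+1)\binom{n+2}{2}-s(m+n+1).
\]
We call $s$ {\it subabundant} if $e(n,s)\geq0$ and {\it superabundant} if
$e(n,s)\leq0$.
\end{definition}

By semicontinuity, the minimum is attained on a dense open set of $s$-tuples.

\begin{remark}\label{rem:terracini}
Terracini's lemma~\cite{Te} states that the tangent space to $\sigma_s(X)$ at a
general point is the span of the tangent spaces to $X$ at $s$ general points.
Forms are equations of hyperplanes in $\P(V\otimes S^2W)$, and such a hyperplane
contains the tangent space to $X_{m,n}$ at $[u\otimes v^2]$ exactly when the
form is singular at $(u,v)$. Hence $h(n,s)$ is the codimension of
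$\sigma_s(X_{m,n})$. We always have $h(n,s)\geq\max\{0,e(n,s)\}$, with equality
precisely when $\sigma_s(X_{m,n})$ has the expected dimension.

Since each point imposes at most $m+n+1$ conditions, the equality
$h(n,s)=e(n,s)$ persists when $s$ decreases. The equality $h(n,s)=0$ persists
when $s$ increases.
\end{remark}

The following standard observation supplies the initial cases.

\begin{lemma}\label{lem:initial}
If $s\leq\min\{m,n\}+1$, then $h(n,s)=e(n,s)$.
\end{lemma}

\begin{proof}
A form is singular at $(e_i,f_i)$ if and only if it contains none of the
$m+n+1$ monomials $x_jy_i^2$ $(0\leq j\leq m)$ and $x_iy_iy_k$ $(k\neq i)$.
For $i=0,\dots,s-1$ these sets of monomials are disjoint.
\end{proof}

\begin{theorem}\label{th:restriction}
For all $n\geq2$ and $t\geq0$,
\[
h(n,\,t+m+1)\ \leq\ h(n-2,\,t)+\max\{0,\ (m+1)(n-m)-2t\}.
\]
\end{theorem}

\begin{proof}
Let $\lambda_0,\dots,\lambda_m$ be the $(m+1)^{\mathrm{st}}$ roots of unity, and
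put
\[
U=\{y_0=y_1=0\}\subset W,\qquad
v_i=(1,\lambda_i,\lambda_i^2,\dots,\lambda_i^n),\qquad q_i=(e_i,v_i).
\]
Let $K$ be the space of forms that vanish on $V\times U$ and are singular at
$q_0,\dots,q_m$. Let $E$ be the space of linear forms on $W$ that vanish at
$v_0,\dots,v_m$. By Vandermonde's determinant, $\dim E=\max\{0,n-m\}$. Since
$W=U+\langle v_0,v_1\rangle$, no non-zero element of $E$ vanishes identically
on~$U$.

\smallskip
\noindent{\it Step 1: the quadrics factor.}
Let $F=\sum x_iQ_i\in K$. Singularity at $q_0,\dots,q_m$ means that
$Q_i(v_j)=0$ for all $i,j$ and that $v_i$ lies in the kernel of $Q_i$. As $Q_i$
vanishes on $U$, it therefore vanishes on $U+\langle v_i\rangle$, which is the
hyperplane $y_1=\lambda_iy_0$. So $Q_i=(y_1-\lambda_iy_0)\,\ell_i$ for a unique
linear form $\ell_i$. Moreover,
\[
0=\frac{\partial Q_i}{\partial y_1}(v_i)=\ell_i(v_i),
\qquad
0=Q_i(v_j)=(\lambda_j-\lambda_i)\,\ell_i(v_j)\quad(j\neq i).
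\]
Thus
\begin{equation}\label{eq:factor}
F=\sum_{i=0}^m x_i\,(y_1-\lambda_iy_0)\,\ell_i
\qquad\text{with }\ell_0,\dots,\ell_m\in E.
\end{equation}

\smallskip
\noindent{\it Step 2: the remaining conditions separate.}
For an integer $a$, put $L_a=\sum_i\lambda_i^a\ell_i\in E$. This depends only on
$a$ modulo $m+1$. By Vandermonde's determinant again, the linear map
$K\to E^{m+1}$, $F\mapsto(L_0,\dots,L_m)$, is injective.

Take general vectors $w_0,\dots,w_{t-1}\in U$ and let
\[
p_j=\bigl((\lambda_0^{2j},\dots,\lambda_m^{2j}),\,w_j\bigr)\in V\times U,
\qquad 0\leq j<t.
\]
Since $y_0=y_1=0$ at $p_j$, differentiating \eqref{eq:factor} gives
\[
\frac{\partial F}{\partial y_1}(p_j)=L_{2j}(w_j),
\qquad
\frac{\partial F}{\partial y_0}(p_j)=-L_{2j+1}(w_j).
\]
For $0\leq a\leq m$, let $c_a$ be the number of integers among
$0,1,\dots,2t-1$ that are congruent to $a$ modulo $m+1$. Because $m\geq1$, the
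integers $2j$ and $2j+1$ are never congruent. So if $F$ is singular at all the
$p_j$, then $L_a$ vanishes at $c_a$ prescribed vectors $w_j$ with distinct
indices. A general vector of $U$ imposes one condition on any given non-zero
subspace of $E$, so $L_a$ is confined to a subspace of dimension
$\max\{0,n-m-c_a\}$.

The $c_a$ have sum $2t$ and differ from one another by at most one. Hence the
integers $n-m-c_a$ are all non-negative or all non-positive, and the forms in
$K$ singular at $p_0,\dots,p_{t-1}$ make up a space of dimension at most
\begin{equation}\label{eq:kernel}
\sum_{a=0}^m\max\{0,\ n-m-c_a\}=\max\{0,\ (m+1)(n-m)-2t\}.
\end{equation}

\smallskip
\noindent{\it Step 3: restriction.}
Keep $q_0,\dots,q_m$, and hence $K$, fixed. By semicontinuity, the bound
\eqref{eq:kernel} remains valid when $p_0,\dots,p_{t-1}$ are replaced by general
points of $V\times U$. For such points, let $A$ be the space of forms on
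$V\times W$ singular at all the $p_j$ and all the $q_i$. Restriction to
$V\times U$ maps $A$ into the space of forms on $V\times U$ singular at the
$p_j$, which has dimension $h(n-2,t)$. The kernel consists of the forms in $K$
singular at the $p_j$, so its dimension is at most \eqref{eq:kernel}. Since
$h(n,t+m+1)\leq\dim A$, the theorem follows.
\end{proof}

\section{Secant varieties of $X_{m,n}$: Subabundant Case}
\label{sec:sub}

In this section Theorem~\ref{th:restriction} is applied with
$2t\leq(m+1)(n-m)$. In that range its last term is exactly the change in $e$,
because $\binom{n+2}{2}-\binom n2=2n+1$ gives
\begin{equation}\label{eq:e}
e(n,\,t+m+1)=e(n-2,\,t)+(m+1)(n-m)-2t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
By Remark~\ref{rem:terracini}, it suffices to show that $h(n,s)\leq e(n,s)$ for
$s=\lows(m,n)$. We use induction on $n$. If $n=m-2$, $n=m-1$ or $n=m=1$, then
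$s$ equals $0$, $\lfloor(m+1)/2\rfloor$ or $2$ respectively, and
Lemma~\ref{lem:initial} applies.

In every other case $n\geq\max\{2,m\}$. Let
$t=\lows(m,n-2)=\lfloor(m+1)(n-m)/2\rfloor$, so that $s=t+m+1$.
Theorem~\ref{th:restriction}, the induction hypothesis and \eqref{eq:e} give
\[
h(n,s)\leq e(n-2,t)+(m+1)(n-m)-2t=e(n,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\varepsilon=1$ if $m$ is even and $n$ is odd, and $\varepsilon=0$
otherwise. Then $2\lows(m,n)=(m+1)(n-m+2)-\varepsilon$. From the identity
$(n+1)(n+2)=(n-m+2)(m+n+1)+m^2-m$ we get
\[
(m+1)\binom{n+2}{2}=\lows(m,n)\,(m+n+1)+\frac{m^3-m+\varepsilon(m+n+1)}{2}.
\]
The last term is non-negative. It is smaller than $m+n+1$ provided that
$n>(m^3-3m-2)/2$ when $\varepsilon=0$, and that $n>m^3-2m-1$ when
$\varepsilon=1$. In either case this follows from $n>r(m,n)$. Therefore
$\lows(m,n)=q(m,n)$. In particular $\lows(m,n)\geq0$, so $n\geq m-2$ and
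Theorem~\ref{th:sub} applies.
\end{proof}

\section{Secant varieties of $X_{m,n}$: Superabundant Case}
\label{sec:super}

We now apply Theorem~\ref{th:restriction} with $2t\geq(m+1)(n-m)$, where its
last term is zero.

\begin{proof}[Proof of Theorem~\ref{th:super}]
We show that $h(n,\ups(m,n))=0$ by induction on $n$. Lemma~\ref{lem:initial}
gives $h(0,1)=0$. Also $h(1,3)=0$, because a binary quadric vanishing at three
distinct points of $\P^1$ is zero.

For $n\geq2$, let $t=\ups(m,n-2)$, so that $\ups(m,n)=t+m+1$. The number
$2t-(m+1)(n-m)$ equals $m(m-1)$ for $n$ even and $(m-1)^2+2$ for $n$ odd. It is
thus non-negative, and Theorem~\ref{th:restriction} gives
$h(n,\ups(m,n))\leq h(n-2,t)=0$.
\end{proof}

\section{Classification for $m\leq 2$}
\label{sec:small}

A conjectural list of all the defective $\sigma_s(X_{m,n})$ is proposed in
\cite[Section 5]{AB} and confirmed there for $m\leq2$. That result also follows
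from the above, together with a theorem of Ottaviani \cite[Theorem 4.1]{Ott}:
for $k\geq1$, the variety $\sigma_{3k+2}(X_{2,2k+1})$ does not fill its ambient
space.

\begin{corollary}
For $m\leq2$, the variety $\sigma_s(X_{m,n})$ is defective if and only if
$(m,n,s)=(2,2k+1,3k+2)$ with $k\geq1$. In that case it is a hypersurface.
\end{corollary}

\begin{proof}
If $m=1$, then $\lows=n+1$ and $e(n,n+1)=0$, so Theorem~\ref{th:sub} and
Remark~\ref{rem:terracini} cover every $s$.

Let $m=2$. The pair $(\lows,\ups)$ is $(3k,3k+1)$ for $n=2k$ and $(3k+1,3k+3)$
for $n=2k+1$. Only $(n,s)=(2k+1,3k+2)$ remains, and there $e(n,s)=1-k$. For
$k=0$, Lemma~\ref{lem:initial} gives $h(1,2)=e(1,2)=1$. For $k\geq1$,
Theorem~\ref{th:restriction} with $t=3k-1$ gives
\[
h(2k+1,3k+2)\leq h(2k-1,3k-1)\leq\dots\leq h(1,2)=1.
\]
By Ottaviani's theorem the codimension is exactly one, whereas the expected
codimension is zero.
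\end{proof}

\end{document}
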